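\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Perfect integral lattices with minimum $4$\\ from binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Keywords: Perfect lattice, root lattice, binary code.
Math. class: Primary: 11H55, Secondary: 11H71.}:
We give a short, self-contained proof of Bacher's theorem that the number of
perfect integral lattices of dimension $d$ and minimum $4$ outgrows every
polynomial in $d$. The proof yields $2^{d^2/256-O(d\log d)}$ such lattices.
The order $d^2$ of the exponent is optimal.}
\vskip.5cm

\section{Perfection and perfect lattices}

Let $V$ be a real vector space of dimension $d$. The symmetric tensors in
$V\otimes V$ form a space of dimension $\binom{d+1}{2}$. We call
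$\mathcal S\subset V$ \emph{perfect} if this space is spanned by the tensors
$v\otimes v$ with $v\in\mathcal S$. Any subset of $V$ containing a perfect set
is perfect.

Write $e_0,\dots,e_d$ for the standard orthonormal basis of $\mathbb R^{d+1}$
and $E$ for the hyperplane of vectors with coordinate-sum zero. The root lattice
of type $A$ is $A_d=E\cap\mathbb Z^{d+1}$. We need only one example of a perfect
set, and it is classical (see \cite{Ma}).

\begin{prop}\label{proproots}
The vectors $e_i-e_j$, $0\leq i<j\leq d$, form a perfect subset of $E$.
\end{prop}

\noindent{\bf Proof}
Among the $\binom{d+1}{2}$ matrices $(e_i-e_j)(e_i-e_j)^t$, exactly one has a
non-zero entry in a given position above the diagonal. They are therefore
linearly independent.\hfill$\Box$

\subsection{Perfect lattices}

The \emph{norm} of a vector $v$ is $\langle v,v\rangle$. The \emph{minimum} of a
Euclidean lattice is the least norm of a non-zero element, and elements of this
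norm are \emph{minimal}. A lattice is \emph{perfect} if its minimal vectors form
a perfect subset of the space spanned by the lattice. It is \emph{integral} if
all scalar products of its elements are integers. \emph{Isomorphic} means
isometric. We denote by $N_d$ the number of isomorphism classes of perfect
integral lattices of dimension $d$ and minimum $4$.

Bacher \cite[Theorem 2.7]{B1} found that $N_d$ grows faster than any polynomial.
His lattices are orthogonal complements of two vectors in $\mathbb Z^{d+2}$. He
proves their perfection by induction, and sketches how to tell them apart by
reconstructing coordinates from scalar products of minimal vectors. The sequel
\cite{B2} gives a detailed proof and exponential growth. It starts the induction
with a machine computation, and carries out the reconstruction through an
error-correction argument on graphs of minimal vectors.

Without a condition on the minimum, Moshchevitin \cite{Mo} recently obtained
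$\exp(\frac12d^2\log d-O(d^2))$ similarity classes of perfect lattices; van
Woerden \cite{W} had proved the upper bound $\exp(O(d^2\log d))$. Moshchevitin
takes lattices containing $A_d$ with prime index $p>d+1$, shows by averaging that
many of them have the same minimal vectors as $A_d$, and bounds the number of
them in one isomorphism class. These lattices do not contribute to $N_d$: when
scaled to minimum $4$ they have determinant $2^d(d+1)/p^2$, so they are not
integral.

This paper proves Bacher's theorem in a stronger form, Theorem \ref{thmgrowth}.
The plan of enlarging $A_d$ without lowering its minimum, and then dividing by
the size of an isomorphism class, is that of \cite{Mo}. (Perfect lattices
containing $A_d$ occur already in Coxeter's paper \cite{Co}.) We enlarge
$\sqrt2A_d$ by a binary code, which amounts to taking a hyperplane section of
Construction B of Leech and Sloane \cite{LS}, \cite[Chapter 5]{CS}. Our
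contribution is to notice that this gives integral lattices of minimum $4$, and
that codes made by mere repetition give so many of them that a crude count of
isometries suffices. The proof involves no induction, computation, averaging or
reconstruction, and relies on no outside result.

Section \ref{sectconstr} contains the entire proof. Section \ref{sectcompl},
which is not needed for it, gives a matching upper bound and an explicit list of
non-isomorphic lattices.

\section{A family of perfect lattices}\label{sectconstr}

A \emph{code} is a linear subspace $C$ of $\mathbb F_2^{d+1}$, and its elements
are \emph{words}. We call $C$ \emph{admissible} if
\begin{enumerate}
\item[(a)] any two words, equal or not, have an even number of ones in common;
\item[(b)] every non-zero word has at least $8$ ones.
\end{enumerate}
We set
$$L(C)=\left\{\frac{x}{\sqrt2}\ :\ x\in A_d,\ \ x\bmod 2\in C\right\}\subset E.$$

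\begin{thm}\label{thmperfect}
If $C$ is admissible, then $L(C)$ is a perfect integral lattice of dimension $d$
and minimum $4$. Distinct admissible codes give distinct subsets $L(C)$ of $E$.
\end{thm}

\noindent{\bf Proof}
The group $L(C)$ lies between $\sqrt2A_d$ and $\frac1{\sqrt2}A_d$, so it is a
lattice of dimension $d$. If $x,y\in A_d$ reduce to words of $C$, then
$\langle x,y\rangle$ is even by (a). Hence $L(C)$ is integral.

Let $x/\sqrt2\in L(C)$ be non-zero. If $x$ has an odd coordinate, it has at
least eight of them by (b). Otherwise all its coordinates are even, and at least
two are non-zero since their sum vanishes. In both cases
$\langle x,x\rangle\geq 8$, so $x/\sqrt2$ has norm at least $4$. The vectors
$\sqrt2(e_i-e_j)$, $i<j$, belong to $L(C)$ and have norm $4$. Thus the minimum
is $4$, and $L(C)$ is perfect by Proposition \ref{proproots}.

Each word of $C$ has an even number of ones by (a). Replacing half of them by
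$-1$ lifts the word to $A_d$. We therefore recover $C$ by reducing
$\sqrt2L(C)$ modulo $2$.\hfill$\Box$

\subsection{Isometries and growth}

\begin{thm}\label{thmgrowth}
Let $d\geq15$ and $k=\lfloor(d+1)/16\rfloor$. Then
$$N_d\ \geq\ \frac{2^{k^2}}{(2d+3)^{8d}}\ =\ 2^{d^2/256-O(d\log d)}.$$
In particular, the number of non-isomorphic perfect integral lattices of
dimension $d$ and minimum $4$ grows faster than any polynomial in $d$.
\end{thm}

\noindent{\bf Proof}
Let $M$ be a $k\times k$ matrix over $\mathbb F_2$. For each $u\in\mathbb F_2^k$,
write the word $(u,Mu)$ eight times in a row and append $d+1-16k$ zeros. The
resulting words form a code $C_M$, which satisfies (a) and (b) because of the
eightfold repetition. Distinct matrices give distinct codes. By Theorem
\ref{thmperfect} we obtain $2^{k^2}$ distinct perfect integral lattices
$L(C_M)\subset E$ of dimension $d$ and minimum $4$.

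Fix one of them, $L$. Any member $L'$ of the family which is isomorphic to $L$
equals $g(L)$ for a linear isometry $g$ of $E$. The map $g$ is determined by the
images of the $d$ vectors $2(e_0-e_i)$, $1\leq i\leq d$, since these form a
basis of $E$. They lie in $\sqrt2L$ and have norm $8$, so their images are
vectors of norm $8$ in $\sqrt2L'\subset\mathbb Z^{d+1}$. An integral vector $x$
of norm $8$ satisfies $\sum|x_i|\leq8$, and is thus a sum of eight terms taken
from the $2d+3$ vectors $0,\pm e_0,\dots,\pm e_d$. This leaves at most
$(2d+3)^{8d}$ possibilities for $g$, and hence for $L'$. Each isomorphism class
therefore contains at most $(2d+3)^{8d}$ of the $2^{k^2}$
lattices.\hfill$\Box$

\begin{rem}
Like the lattices used by Bacher, the lattices $L(C_M)$ are even and embed in
$\mathbb Z^{d+2}$. Let $x/\sqrt2\in L(C_M)$. Modulo $4$, the norm of $x$ is its
number of odd coordinates, which is a multiple of $8$. This gives evenness. For
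the embedding, append a zero coordinate if $d$ is even. Pair the coordinates of
the first copy of $(u,Mu)$ with those of the second, the third with the fourth,
and so on, and pair the remaining coordinates in any fixed way. Paired
coordinates $a,b$ of $x$ have the same parity. Applying the isometry
$\frac1{\sqrt2}(a,b)\mapsto(\frac{a+b}2,\frac{a-b}2)$ to every pair thus sends
$L(C_M)$ into $\mathbb Z^{d+1}$ or $\mathbb Z^{d+2}$.
\end{rem}

\section{Complements}\label{sectcompl}

\subsection{An upper bound}

A standard count of Gram matrices shows that Theorem \ref{thmgrowth} gives the
true order of magnitude of $\log N_d$.

\begin{prop}\label{propupper}
We have $N_d\leq 9^{d^2}$. Consequently $\log N_d=\Theta(d^2)$.
\end{prop}

\noindent{\bf Proof}
Let $L$ be perfect and integral, of dimension $d$ and minimum $4$. A perfect set
lies in no hyperplane, so $L$ has linearly independent minimal vectors
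$v_1,\dots,v_d$. Let $\Lambda$ be the lattice they generate. For $i\neq j$ the
vectors $v_i\pm v_j$ have norm at least $4$, whence
$\langle v_i,v_j\rangle\in\{0,\pm1,\pm2\}$. There are thus at most $5^{d(d-1)/2}$
possibilities for $\Lambda$ up to isomorphism.

By integrality, $L$ lies between $\Lambda$ and its dual lattice $\Lambda^*$. The
group $\Lambda^*/\Lambda$ has order $\det(\langle v_i,v_j\rangle)$, which is at
most $4^d$ by Hadamard's inequality. Its subgroup $L/\Lambda$ is generated by $d$
elements. Given $\Lambda$, there are hence at most $4^{d^2}$ possibilities for
$L$. We conclude since $4\sqrt5<9$.\hfill$\Box$

\subsection{Explicit non-isomorphic examples}

Let $d\geq9$ and let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of
$n=\lfloor(d+1)/10\rfloor$. Choose disjoint blocks of
$10\lambda_1,\dots,10\lambda_r$ coordinates. Their characteristic vectors span
an admissible code $D_\lambda$, so Theorem \ref{thmperfect} applies to
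$L(D_\lambda)$.

\begin{prop}\label{propexplicit}
Distinct partitions $\lambda$ of $n$ give non-isomorphic lattices
$L(D_\lambda)$.
\end{prop}

\noindent{\bf Proof}
Non-zero words of $D_\lambda$ have at least $10$ ones. The minimal vectors of
$L=L(D_\lambda)$ are therefore exactly the vectors $\sqrt2(e_i-e_j)$, $i\neq j$,
and they generate $R=\sqrt2A_d$. The map $x/\sqrt2\mapsto x\bmod2$ identifies
$L/R$ with $D_\lambda$. In the coset corresponding to a word with $w$ ones, the
least norm is $w/2$; it is attained by a lift with coordinates $0,\pm1$. Hence
$$\sum_{K\in L/R}t^{\min_{v\in K}\langle v,v\rangle}
=\prod_{i=1}^r\left(1+t^{5\lambda_i}\right)$$
depends only on the isomorphism class of $L$. The lowest non-constant term of
this polynomial reveals the smallest part of $\lambda$. Dividing by the
corresponding factor and repeating, we find all parts.\hfill$\Box$

\medskip
For each fixed $r$, the integer $n$ has at least $\binom{n-1}{r-1}/r!$
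partitions. So this explicit list, too, outgrows every polynomial in $d$.

\end{document}
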